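\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Coisotropic Luttinger surgery and torus bundles]
{Coisotropic Luttinger surgery on the 6-torus and torus bundles over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baldridge and Kirk that coisotropic
Luttinger surgery on $T^6$ yields infinitely many symplectic 6-manifolds with
$c_1=0$ that are not products of a 4-manifold and a surface. The proof rests on
the observation that these manifolds are $T^5$-bundles over the circle. It gives
smaller bounds on the Betti numbers and rules out products up to homotopy
equivalence.
\end{abstract}

\maketitle

\section{Introduction}

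In this article we give an elementary proof of the main theorem of Baldridge and
Kirk \cite{BK}, in the following stronger form.

\begin{thm}\label{main}
There are closed symplectic $6$-manifolds $X_n$, $n\ge 1$, obtained from $T^6$ by
coisotropic Luttinger surgery on $4$-tori, which are pairwise not homotopy
equivalent and satisfy
$$c_1(X_n)=0,\quad \chi(X_n)=0,\quad b_1(X_n)=3,\quad b_2(X_n)\le 15,\quad
b_3(X_n)\le 20.$$
No $X_n$ is homotopy equivalent to a product $M\times F$ of a closed $4$-manifold
and a closed surface.
\end{thm}

The bounds in \cite[Theorem 1]{BK} are $b_2\le 18$ and $b_3\le 32$, and products
are excluded there up to symplectomorphism. The $X_n$ belong to a larger family
$X_{k,\tau}$, treated in \cite[Theorem 4]{BK}. We prove that theorem in full as
well (Theorem \ref{result}). We also show that no $X_{k,\tau}$ is homotopy
equivalent to a product $M\times S^2$, which was left open in \cite{BK}.

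The idea is that the surgeries never move the first coordinate of $T^6$. This
coordinate therefore survives as a fibration over the circle with fiber $T^5$.
The Betti number bounds follow at once. Moreover, each factor of a product
decomposition must have Euler characteristic zero, and this forces $b_1\ge4$.
These two remarks replace the longest part of the original proof: the computation
of $H_2$ of the complement of the tori, the count of handles, and the argument
with the signature formula and Rohlin's theorem. In addition, a single coframe
exhibits the symplectic form, the vanishing of $c_1$ and the fibration, so no
almost complex structure has to be computed.

The surgery, which extends that of Luttinger \cite{Lut}, and the examples are due
to Baldridge and Kirk. So is the short computation of $H_1$ by dual tori, which we
repeat, and our coframe is a simplification of their section of the canonical
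bundle. In dimension four it is well known that suitably placed Luttinger
surgeries preserve fibrations; see Auroux, Donaldson and Katzarkov
\cite[\S2.1]{ADK} and Ho and Li \cite[\S2.2]{HL}. The closest precedent we know
is \cite[Lemma 5]{BK3}, where a manifold obtained from $T^4$ by two surgeries is
shown to have $\pi_2=0$ by fibering it. Our vanishing of Euler characteristics is
an elementary case of a theorem of Rosset \cite{Ros}, which we do not need to
quote. Other symplectic 6-manifolds with $c_1=0$ include nilmanifolds, some with
$b_1=3$ (see the tables in \cite{Bock}), and the simply connected examples of Fine
and Panov \cite{FP} and Akhmedov \cite{Ak}.

\section{Coisotropic Luttinger surgery on 4-tori}

We recall the construction in the case we need. Circles are $\RR/2\pi\ZZ$, and
products of forms are wedge products.

Let $D\subset\RR^2$ be the closed disk of radius $\epsilon$, with coordinates
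$x,y$ and polar angle $\theta$. Give $T^4$ the coordinates
$z,w,\sigma_1,\sigma_2$, and set
$$N=D\times T^4,\qquad \omega=dx\,dz+dw\,dy+d\sigma_1\,d\sigma_2 .$$
The 4-torus $\{0\}\times T^4$ is coisotropic. Let $C\subset N$ be the collar on
which $\sqrt{x^2+y^2}>2\epsilon/3$. For integers $a,b$, define a diffeomorphism
$\phi=\phi_{a,b}$ of $C$ by
$$\phi(x,y,z,w,\sigma_1,\sigma_2)
=(x,\ y,\ z+a\theta,\ w+b\theta,\ \sigma_1,\ \sigma_2).$$
Multiplying $d\theta$ by a radial cutoff function, fix a smooth 1-form $\beta$ on
$D$ that equals $d\theta$ over the collar.

\begin{lem}\label{coframe}
The 1-forms
\begin{equation}\label{twisted}
dx,\quad dy,\quad dz+a\beta,\quad dw+b\beta,\quad d\sigma_1,\quad d\sigma_2
\end{equation}
are a coframe on $N$, and on $C$ they are the pullbacks by $\phi$ of
$dx,dy,dz,dw,d\sigma_1,d\sigma_2$. The form
$$\tilde\omega=dx\,(dz+a\beta)+(dw+b\beta)\,dy+d\sigma_1\,d\sigma_2$$
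is symplectic and extends $\phi^*\omega$.
\end{lem}

\begin{proof}
The forms \eqref{twisted} are pointwise independent because $\beta$ is a
combination of $dx$ and $dy$. Hence $\tilde\omega$ is nondegenerate. It is closed
because $\tilde\omega-\omega$ is pulled back from a 2-form on the disk. The
assertions about $\phi$ hold because $\beta=d\theta$ on $C$.
\end{proof}

Now let $e$ be a symplectic embedding of $(N,\omega)$ in a symplectic 6-manifold.
Remove $e(N\setminus C)$, and glue in a copy of $(N,\tilde\omega)$ by identifying
each point $c\in C$ with $e(\phi(c))$. By Lemma \ref{coframe} the result is
symplectic.

For $(a,b)=(0,k)$ this is the $\frac1k$ coisotropic Luttinger surgery of
\cite{BK}. That paper also allows the $(z,w)$-torus to be reparametrized first by
a matrix
$$\tau=\begin{pmatrix}p&q\\ r&s\end{pmatrix}\in SL(2,\ZZ).$$
Since $\tau\phi_{0,k}\tau^{-1}=\phi_{kq,ks}$, this is the case
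$(a,b)=(kq,ks)$.\footnote{In \cite{BK}, $\tau$ is extended over $N$ by the
identity on $D$. To make the extension preserve $\omega$, one should also send
$(x,y)$ to $(sx+ry,\,qx+py)$. In our description this only replaces $D$ by a
small ellipse and $\theta$ by the corresponding angle, and every argument below
applies unchanged. Theorem \ref{main} uses only $\tau=I$.}

\section{Symplectic torus bundles with $c_1=0$}

Give $T^6$ the coordinates $u_1,\dots,u_6$ and the symplectic form
$\Omega=du_1du_2+du_3du_4+du_5du_6$. Take $\epsilon<\pi/4$. The four embeddings
$e_i:N\to T^6$ of \cite{BK} send $(x,y,z,w,\sigma_1,\sigma_2)$ to the following
points:
\begin{equation}\label{embeds}
\begin{array}{c|cccccc}
    & u_1          & u_2 & u_3      & u_4      & u_5      & u_6\\ \hline
e_1 & x            & z   & w        & y        & \sigma_1 & \sigma_2\\
e_2 & x+\pi/2      & z   & -y       & w        & \sigma_1 & \sigma_2\\
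e_3 & x+\pi        & z   & \sigma_1 & \sigma_2 & w        & y\\
e_4 & x+3\pi/2     & z   & \sigma_1 & \sigma_2 & -y       & w
\end{array}
\end{equation}
Each satisfies $e_i^*\Omega=\omega$. The first column shows that their images are
disjoint from one another and from the 5-torus $\{u_1=\pi/4\}$.

For $i=1,\dots,4$, choose $k_i\in\ZZ$ and $\tau_i\in SL(2,\ZZ)$, and let
$(q_i,s_i)$ be the second column of $\tau_i$. Let $X_{k,\tau}$ be the closed
symplectic manifold obtained by surgery along all four $e_i$, with gluing maps
$\phi_i=\phi_{k_iq_i,\,k_is_i}$. Write $\gamma_1,\dots,\gamma_6$ for the basis of
$H_1(T^6)=\ZZ^6$ given by the coordinate circles.

\begin{thm}\label{result}
For every $(k,\tau)$, the manifold $X=X_{k,\tau}$ has the following properties.
\begin{enumerate}
\item $c_1(X)=0$, $\chi(X)=0$, $b_2(X)\le15$ and $b_3(X)\le 20$.
\item $H_1(X)$ is the quotient of $\ZZ^6$ by the four elements
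$k_i(q_i\gamma_2+s_i\gamma_{i+2})$. In particular, when every $\tau_i=I$,
$$H_1(X)\cong\ZZ^2\oplus\ZZ/k_1\oplus\ZZ/k_2\oplus\ZZ/k_3\oplus\ZZ/k_4 .$$
\item If $b_1(X)$ is odd, then $X$ has no K\"ahler structure.
\item If $X$ is homotopy equivalent to a product $M\times F$ of a closed
$4$-manifold and a closed surface, then $F$ is a torus and $b_1(X)\ge4$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is the case $k=(0,n,1,1)$ with every $\tau_i=I$. Indeed,
$H_1(X_n)\cong\ZZ^3\oplus\ZZ/n$, so $b_1(X_n)=3$ and the $X_n$ have distinct
homotopy types.

Part (3) is the standard consequence of Hodge theory that a closed K\"ahler
manifold has even $b_1$. Parts (1), (2) and (4) follow from the three
propositions below. We start with the Chern class and the fibration.

\begin{prop}\label{bundle}
The tangent bundle of $X=X_{k,\tau}$ is trivial as a symplectic vector bundle, and
$X$ is a $T^5$-bundle over $S^1$. Consequently $c_1(X)=0$, $\chi(X)=0$, and
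$b_j(X)\le\binom6j$ for all $j$.
\end{prop}

\begin{proof}
By \eqref{embeds}, the forms $e_i^*du_1,\dots,e_i^*du_6$ are the six coordinate
1-forms of $N$, up to order and sign. On the $i$th glued-in copy of $N$, define
$\eta_1,\dots,\eta_6$ by replacing these coordinate forms with their counterparts
in \eqref{twisted}. On the rest of $X$ put $\eta_j=du_j$. By Lemma \ref{coframe}
the definitions agree on the collars and give a global coframe, in which the
symplectic form of $X$ is
$$\eta_1\eta_2+\eta_3\eta_4+\eta_5\eta_6 .$$
This trivializes $TX$ symplectically, so $c_1(X)=0$ and $\chi(X)=0$.

The function $u_1\circ e_i$ is $x$ plus a constant, and $\phi_i$ preserves $x$.
Hence $u_1$ extends over the glued-in pieces to a map $t:X\to S^1$, and
$dt=\eta_1$ is nowhere zero. By Ehresmann's theorem, a submersion from a closed
manifold to the circle is a fiber bundle. The fiber $t^{-1}(\pi/4)$ is the
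5-torus $\{u_1=\pi/4\}$, which the surgeries do not touch. Finally, the Wang exact
sequence
$$H_j(T^5)\to H_j(X)\to H_{j-1}(T^5)$$
gives $b_j(X)\le\binom5j+\binom5{j-1}=\binom6j$.
\end{proof}

Next we compute the first homology, by the argument of \cite{BK}.

\begin{prop}\label{homology}
$H_1(X_{k,\tau})\cong
\ZZ^6/\langle\, k_i(q_i\gamma_2+s_i\gamma_{i+2}) : 1\le i\le4\,\rangle$.
\end{prop}

\begin{proof}
Let $Y\subset T^6$ be the complement of the interiors of the $e_i(N)$, and let
$\mu=\partial D\times\{(\pi,\pi,\pi,\pi)\}\subset\partial N$. The map
$\pi_1(\partial N)\to\pi_1(N)$ is onto, with kernel generated by $\mu$. By the
Seifert--van Kampen theorem, attaching a copy of $N$ along its boundary therefore
kills exactly the image of $\mu$. Thus
$$H_1(T^6)=H_1(Y)/\langle e_i(\mu)\rangle,\qquad
H_1(X_{k,\tau})=H_1(Y)/\langle e_i\phi_i(\mu)\rangle .$$

In \eqref{embeds}, the entry $\pm y$ occupies a different column in each row. Let
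$S_i\subset T^6$ be the 2-torus on which $u_1$ and the coordinate containing
$\pm y$ in row $i$ are arbitrary, and the other four coordinates equal $\pi$.
Since $|y|<\pi$ on $N$, this torus misses $e_j(N)$ for $j\ne i$. It meets $e_i(N)$
in a disk bounded by $e_i(\mu)$. So $e_i(\mu)$ bounds the surface $S_i\cap Y$, and
inclusion induces an isomorphism $H_1(Y)\cong H_1(T^6)$.

The loop $\phi_i(\mu)$ winds $k_iq_i$ times in the $z$ direction and $k_is_i$
times in the $w$ direction. By \eqref{embeds}, the class of $e_i\phi_i(\mu)$ in
$H_1(T^6)$ is therefore $k_i(q_i\gamma_2+s_i\gamma_{i+2})$.
\end{proof}

It remains to rule out products. For this the fibration is all we need to know
about the surgeries.

\begin{prop}\label{product}
Let $X$ be a closed symplectic $6$-manifold that is a $T^5$-bundle over $S^1$. If
$X$ is homotopy equivalent to a product $M\times F$ of a closed $4$-manifold and a
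closed surface, then $F$ is a torus and $b_1(X)\ge4$.
\end{prop}

\begin{proof}
The homotopy sequence of the bundle shows that $X$ is aspherical and gives an
exact sequence
$$1\to\ZZ^5\to\pi_1(X)\to\ZZ\to1 .$$
Let $P$ be either $M$ or $F$. Then $P$ is aspherical and $G=\pi_1(P)$ is a
subgroup of $\pi_1(X)$. It is nontrivial, since a closed manifold of positive
dimension is not contractible. So either $G$ is a nonzero subgroup of $\ZZ^5$, or
it maps onto an infinite cyclic group with free abelian kernel $G\cap\ZZ^5$. In
both cases $G\cong\ZZ^m\rtimes_A\ZZ$ for some $m\ge0$ and $A\in GL(m,\ZZ)$. The
mapping torus of $A:T^m\to T^m$ is aspherical with the same fundamental group, so
it is homotopy equivalent to $P$. Since it fibers over the circle, $\chi(P)=0$.

Both factors are orientable, because $H_6(X;\RR)\neq0$. Hence $F$ is a torus, and
Poincar\'e duality gives
$$0=\chi(M)=2-2b_1(M)+b_2(M).$$
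Suppose that $b_2(M)=0$. Then, with real coefficients,
$$H^2(M\times F)=\big(H^1(M)\otimes H^1(F)\big)\oplus
\big(H^0(M)\otimes H^2(F)\big).$$
The cube of any such class has degree at least $3$ in $F$, and so vanishes. This
is impossible, since the symplectic class of $X$ has nonzero cube. Therefore
$b_2(M)>0$, so $b_1(M)\ge2$ and $b_1(X)=b_1(M)+2\ge4$.
\end{proof}

This completes the proofs of Theorems \ref{result} and \ref{main}.

\section{Concluding remarks}

The bound $b_1\ge 4$ in Theorem \ref{result}(4) is sharp. If $k_3=k_4=0$, the
surgeries do not involve $u_5$ and $u_6$, so $X_{k,\tau}$ is the product of a
symplectic 4-manifold and $T^2$. If moreover every $\tau_i=I$ and $k_1k_2\neq0$,
then $b_1(X_{k,\tau})=4$.

The fibration also marks a limit of the construction. Proposition \ref{bundle}
holds, with the same proof, for any number of surgeries along translates of the
tori \eqref{embeds} placed at distinct values of $u_1$. All the resulting
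manifolds are aspherical and have $b_1\ge1$. Simply connected examples thus
require other tori or another starting manifold, such as the product
$K3\times T^2$ suggested in \cite{BK} and used in \cite{Ak}.

\end{document}
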